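\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[The inducibility of pseudorandom graphs]{The inducibility of pseudorandom, strongly regular and sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $H$ on $k$ vertices is a fractalizer if, for every $n$, each $n$-vertex graph with the most induced copies of $H$ is a balanced iterated blow-up of $H$.

We show that every large connected regular graph with nearly equal codegrees is a fractalizer, down to polylogarithmic degree, and that so is every large primitive strongly regular graph. All these graphs have inducibility exactly $k!/(k^k-k)$. Nothing is assumed about their automorphisms. We also show that the random graph $G(k,p)$, $p\le 1/2$, attains this value with a sharp threshold at $p=\log k/k$.
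\end{abstract}

\maketitle

\noindent{\sc Keywords:} inducibility; iterated blow-up; strongly regular graphs; random graphs

\section{Introduction}

For which graphs $H$ is blowing up $H$ the best way to produce induced copies of $H$? The question goes back to Pippenger and Golumbic~\cite{PG}. They defined the \emph{inducibility} $i(H)$ of a $k$-vertex graph $H$ as the limit, as $n\to\infty$, of the largest proportion of $k$-sets that can induce $H$ in an $n$-vertex graph.

A graph is a \emph{balanced iterated blow-up} of $H$ if it has fewer than $k$ vertices, or if it has a partition $(V_i)_{i\in V(H)}$ with the following properties: the part sizes differ by at most one, distinct parts $V_i,V_j$ are completely joined if $ij\in E(H)$ and not joined otherwise, and every part induces a balanced iterated blow-up of $H$. This construction gives
\begin{equation}\label{eq:PG}
i(H)\ge \frac{k!}{k^k-k}.
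\end{equation}
The graph $H$ is a \emph{fractalizer} if, for every $n$, all $n$-vertex graphs with the most induced copies of $H$ are balanced iterated blow-ups of $H$.

Hatami, Hirst and Norine~\cite{HHN} proved that blow-ups are asymptotically optimal when the graph being counted is itself a large balanced blow-up of a fixed graph, and Chen and Liu~\cite{CL} made this exact. Fox, Huang and Lee~\cite{FHL} proved that almost every graph is a fractalizer. Yuster~\cite{Yus} independently obtained the same extremal structure for $n\le 2^{\sqrt k}$. Fox, Sauermann and Wei~\cite{FSW} treated random abelian Cayley graphs of density at least $k^{-1/5+o(1)}$. Recently Kiem and Wei~\cite{KW} found the first explicit fractalizers that are neither complete nor empty: the large Paley graphs of prime order, and a specially designed family of circulants. These fractalizer theorems rest on rigidity. One has to know that every embedding of a nearly spanning induced subgraph of $H$ into $H$ comes from a short list of automorphisms. For Paley graphs of prime order this is deduced in~\cite{KW} from theorems on directions in finite planes.

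Our main result, Theorem~\ref{thm:pseudo}, replaces rigidity with a condition on degrees and codegrees alone. It applies to all large Paley graphs, of prime power order as well, and to very sparse graphs. Theorem~\ref{thm:srg} solves the inducibility problem for all but finitely many primitive strongly regular graphs. This class contains graphs with no symmetry, graphs with superpolynomially many automorphisms, and graphs with very unequal codegrees. Theorem~\ref{thm:random} carries the result of Fox, Huang and Lee down to the connectivity threshold, below which the bound~\eqref{eq:PG} is no longer tight.

The proofs combine two facts. First, in a nearly extremal graph, the intersection of a random copy of $H$ with any fixed set obeys Chernoff-type bounds. Second, symmetrization produces a nearly extremal weighted graph in which every pair of vertices lies in a random copy with probability at least $k^{-40}$. Together they force every pair of vertices of this weighted graph to resemble a pair of vertices of $H$, and we show that this leaves room for only $k$ vertices.

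Several tools come from earlier work. Symmetrization is due to Zykov~\cite{Zyk}, and its use to cover all pairs to Frankl and R\"odl~\cite{FR}. Deriving stability by retracing a symmetrization follows~\cite{LPSS,LMR}. Identifying a copy from a small labeled set is the signature method of~\cite{FHL,FSW}. Weighing the copies destroyed by wrong pairs against those created, and then balancing the parts, follows the pattern of~\cite{HHN,FSW,KW}.

\section{Preliminaries}

Throughout, $H$ is a graph on $k$ vertices and $L:=\log k$ is the natural logarithm. Asymptotic notation refers to $k\to\infty$, uniformly in the host graph and in the parameter $m$ below. We write $A_G$ for the adjacency matrix of $G$ and $N(x)$ for the neighborhood of $x$. The \emph{codegree} of two distinct vertices is their number of common neighbors. A \emph{copy} in $G$ is a vertex set that induces a graph isomorphic to $H$, and $I(G)$ is the number of copies.

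We call $H$ \emph{$D$-separated} if, for all distinct $u,v$, at least $D$ other vertices are adjacent to exactly one of $u,v$. We always assume this for some $D\ge1$. A \emph{module} is a set $U$ such that every vertex outside $U$ is adjacent to all of $U$ or to none of it. The graph $H$ is \emph{prime} if it has no module with $2\le |U|<k$. We call $H$ \emph{brittle} if changing the neighborhood of a single vertex never gives a graph isomorphic to $H$. Regular graphs are brittle.

\subsection{Weighted graphs}
Fix an integer $m\ge1$, the intended size of a part, and put
\[
\theta:=1+1/m,\qquad a:=m\theta^{-m},\qquad \varphi(j):=\frac{j}{a\theta^{j}}=\frac jm\,\theta^{m-j}.
\]
For integers $j\ge0$ we have $\varphi(j)\le1$, with equality for $j=m$ and $j=m+1$. Since $2\le\theta^m\le e$, we also have
\begin{equation}\label{eq:phi}
\varphi(j)\le ej/m,\qquad\text{and}\qquad \varphi(j)\le 0.9\ \text{ unless }\ m/2\le j\le 3m.
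\end{equation}
Define
\[
\val(G):=\frac{I(G)}{a^k\theta^{|V(G)|}},\qquad M:=\max_G\val(G).
\]
The maximum over all finite graphs exists because $I(G)\le|V(G)|^k$.

A \emph{weighted graph} $(G,w)$ has positive integer weights $w(x)$ on $V=V(G)$. Its \emph{blow-up} $G^{(w)}$ replaces each $x$ by $w(x)$ pairwise non-adjacent clones. No copy uses two clones of one vertex, so
\begin{equation}\label{eq:poly}
I(G^{(w)})=\sum_{C}\prod_{x\in C}w(x),
\end{equation}
where $C$ ranges over the copies in $G$. In particular $\val(H^{(w)})=\prod_x\varphi(w(x))$, and $M\ge1$.

The \emph{mass} of $A\subseteq V$ is $\mu(A):=w(A)/m$. The \emph{random copy} $\bC$ equals $C$ with probability proportional to $\prod_{x\in C}w(x)$. An ordinary graph is given the weights $w\equiv1$. We call $(G,w)$ \emph{near-extremal} if $\val(G^{(w)})\ge M/2$. In that case every copy $C$ satisfies
\begin{equation}\label{eq:atom}
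\Pr[\bC=C]\le 2^{1-\mu(V\sm C)}\prod_{x\in C}\varphi(w(x)).
\end{equation}

\subsection{Templates}
Let $\eta:=k^{-40}$. A \emph{template} for $H$ is a weighted graph that is near-extremal for some $m$ and satisfies
\[
\Pr[x,y\in\bC]\ge\eta\qquad\text{for all }x,y\in V.
\]
Summing over pairs gives $\eta\binom{|V|}2\le\binom k2$, so a template has at most $k^{22}$ vertices.

\section{Main Results}

\begin{thm}\label{thm:pseudo}
There is $k_0$ such that the following holds. Let $H$ be a connected $d$-regular graph on $k\ge k_0$ vertices with $d\le k/2$, and suppose that
\begin{equation}\label{eq:codeg}
\left|\,|N(u)\cap N(v)|-\frac{d^2}{k}\right|\le\frac{d}{\log^{15}k}\qquad\text{for all }u\ne v.
\end{equation}
Then $H$ is a fractalizer and $i(H)=k!/(k^k-k)$.
\end{thm}

The conclusion is invariant under complementation. For large $k$, the hypothesis holds for every Paley graph, and for every connected regular graph with no $4$-cycle and degree at least $2\log^{15}k$.

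A regular graph is \emph{strongly regular} if the codegree of a pair depends only on whether the pair is an edge. It is \emph{primitive} if both it and its complement are connected.

\begin{thm}\label{thm:srg}
There is $k_0$ such that every primitive strongly regular graph $H$ on $k\ge k_0$ vertices is a fractalizer and has $i(H)=k!/(k^k-k)$.
\end{thm}

\begin{thm}\label{thm:random}
Fix $\epsilon>0$, let $p=p(k)\le1/2$, and let $H=G(k,p)$. With probability $1-o(1)$:
\begin{itemize}
\item[{\bf (a)}] if $p\ge(1+\epsilon)\log k/k$, then $H$ is a fractalizer and $i(H)=k!/(k^k-k)$;
\item[{\bf (b)}] if $p\le(1-\epsilon)\log k/k$, then $i(H)\ge 2\,k!/k^k$.
\end{itemize}
\end{thm}

All three theorems are deduced from one criterion, which we prove first.

\begin{thm}\label{thm:criterion}
For every $c>0$ there is $k_0$ such that the following holds. Let $H$ be a prime, brittle, $(c\log k)$-separated graph on $k\ge k_0$ vertices. If every template for $H$ has exactly $k$ vertices, then $H$ is a fractalizer and $i(H)=k!/(k^k-k)$.
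\end{thm}

\section{Technical lemmas}

The first lemma derives tail bounds from near-extremality alone. Let $\psi(g):=g-1$ for $g\ge1$ and $\psi(g):=(g-1)/2$ for $0<g<1$.

\begin{lem}\label{lem:tails}
Let $(G,w)$ be near-extremal, let $F,A\subseteq V$ be disjoint, and let $g,s>0$. Then
\begin{align}
\Ex\left[1_{F\subseteq\bC}\,g^{|\bC\cap A|}\right]&\le 2e^{\psi(g)\mu(A)}\prod_{x\in F}e\mu(x),\label{eq:mgf}\\
\Pr[F\subseteq\bC,\ |\bC\cap A|\ge s]&\le 2\left(\frac{e\mu(A)}{s}\right)^{s}\prod_{x\in F}e\mu(x),\label{eq:upper}\\
\Pr[|\bC\cap A|\le s]&\le 2^{s+1}e^{-\mu(A)/4}.\label{eq:lower}
\end{align}
In particular $\mu(x)\le6$ for every $x$, and $\mu(V)=O(k)$.
\end{lem}

\begin{proof}
Define independent random weights $w'(x)\ge0$ as follows. For $x\in F$, add to $w(x)$ a Poisson variable of mean $m$. For $x\in A$, add a Poisson variable of mean $(g-1)w(x)$ if $g\ge1$, and keep each unit of weight with probability $g$ if $g<1$. Leave the other weights unchanged. As~\eqref{eq:poly} is multilinear,
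\[
\Ex\, I(G^{(w')})\ge I(G^{(w)})\,\Ex\left[1_{F\subseteq\bC}\,g^{|\bC\cap A|}\right]\prod_{x\in F}\frac1{\mu(x)}.
\]
On the other hand, $\val(G^{(w')})\le M$ gives $I(G^{(w')})\le2I(G^{(w)})\theta^{w'(V)-w(V)}$. A Poisson variable $P$ of mean $t$ has $\Ex\,\theta^P=e^{t/m}$. A unit kept with probability $g$ contributes the factor $1-\frac{1-g}{m+1}\le e^{-(1-g)/(2m)}$. Hence $\Ex\,\theta^{w'(V)-w(V)}\le e^{|F|+\psi(g)\mu(A)}$, which proves~\eqref{eq:mgf}.

Markov's inequality with $g=\max\{1,s/\mu(A)\}$ gives~\eqref{eq:upper}, and with $g=1/2$ it gives~\eqref{eq:lower}. The last assertions are~\eqref{eq:lower} for $A=\{x\}$, $s=1$ and for $A=V$, $s=k$.
\end{proof}

\begin{lem}\label{lem:sym}
Let $G$ be a graph with $I(G)>0$. There are graphs $G=G_0,G_1,\dots,G_T$ on $V(G)$ such that consecutive graphs differ only in pairs containing one common vertex, $I(G_j)\ge(1-2k^{-19})I(G)$ for all $j$, and $G_T$ is the blow-up of a weighted graph with $\Pr[x,y\in\bC]\ge\eta$ for all $x,y$.
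\end{lem}

\begin{proof}
Start with $w\equiv1$. Suppose the current weighted graph has $s$ vertices, and let $x\neq y$ minimize $q:=\Pr[x,y\in\bC]$. Then $q\le k^2/(s(s-1))$. If $q\ge\eta$, stop. Otherwise write~\eqref{eq:poly} as
\[
P_0+w(x)P_x+w(y)P_y+w(x)w(y)P_{xy},
\]
where the coefficients do not involve $w(x)$ or $w(y)$, and say $P_y\ge P_x$. Move the weight of $x$ to $y$ one unit at a time, and then delete $x$. Each move changes the neighborhood of one vertex of the blow-up. The sum of the first three terms never decreases, so at all times at most a $q$-fraction of the count has been lost. The total relative loss is at most
\[
\sum_{s\ge2}\min\left\{\eta,\frac{k^2}{s(s-1)}\right\}\le k^{21}\eta+\frac{k^2}{k^{21}}=2k^{-19}.\qedhere
\]
\end{proof}

We also use the following standard consequence of the greedy algorithm.

\begin{lem}\label{lem:hit}
Any $k^{O(1)}$ subsets of a set $\Omega$, each of size at least $s>0$, are all met by a subset of $\Omega$ of size $O(L|\Omega|/s)$.
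\end{lem}

\section{Proof of Theorem~\ref{thm:criterion}}

Put $D:=cL$. Given a partition $(V_i)_{i\in V(H)}$ of $V(G)$, call a pair $xy$ \emph{wrong} if $x\in V_i$, $y\in V_j$, $i\ne j$ and $A_G(x,y)\ne A_H(i,j)$. A \emph{transversal} is a set with one vertex in each part. The partition is \emph{good} if $m/2\le|V_i|\le3m$ for all $i$ and there are at most $k^{-10}m^2$ wrong pairs. A copy without wrong pairs meets each part in a module. Since $H$ is prime, such a copy is a transversal or lies inside a part.

The next lemma lets us undo the symmetrization one vertex at a time.

\begin{lem}\label{lem:local}
Suppose that $\val(G)\ge(1-k^{-18})M$, and that $G$ agrees, outside the pairs containing some vertex $z$, with a graph $G'$ that has a good partition. Then $G$ has a good partition $(V_i)$ such that, with $b$ the number of wrong pairs,
\begin{equation}\label{eq:local}
I(G)\le\left(1-\frac{b}{k^3m^2}\right)\prod_i|V_i|+\sum_iI(G[V_i]).
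\end{equation}
\end{lem}

\begin{proof}
\emph{The partition.} Start with the good partition of $G'$. Let $R$ consist of $z$ and the vertices lying in at least $k^{-5}m$ wrong pairs of $G'$. Then $|R|-1\le2k^{-5}m$, so either $R=\{z\}$ or $|R|\le4k^{-5}m$.

For a uniformly random transversal $(y_j)$ and a vertex $x$, put
\[
J_i(x):=\{j\ne i: A_G(x,y_j)\ne A_H(i,j)\}.
\]
Separation gives
\begin{equation}\label{eq:J}
|J_i(x)|+|J_{i'}(x)|\ge D\qquad\text{for }i\ne i'.
\end{equation}
So $\Ex|J_i(x)|<D/2$ for at most one $i$. Simultaneously move each $x\in R$ that is not alone in its part to the part with this index, if there is one. Either at most two parts change, or every part changes in an $O(k^{-5})$-fraction of its vertices. In both cases each $\Ex|J_i(x)|$ changes by at most $2$. A pair that is now wrong in $G$ either meets $R$ or was wrong in $G'$. Hence the new partition $(V_i)$ has the following properties.
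\begin{itemize}
\item[(i)] $m/4\le|V_i|\le4m$ for all $i$.
\item[(ii)] If $x\in R\cap V_j$ and $|V_j|>1$, then $\Ex|J_i(x)|\ge D/3$ for all $i\ne j$.
\item[(iii)] For each $x\in R$, at most $k^{-10}m^2+3km(|R|-1)\le7k^{-4}m^2$ wrong pairs avoid $x$.
\end{itemize}
Call a vertex \emph{bad} if it lies in at least $2m$ wrong pairs. Since $k^{-5}m+|R|<2m$, the set $B$ of bad vertices is contained in $R$. Put $\Pi:=\prod_i|V_i|$.

\emph{Transversals that are lost.} Let $\lambda$ be the probability that a random transversal is not a copy. We claim that
\begin{equation}\label{eq:loss}
\lambda\ge\frac{b}{32k^2m^2}\qquad\text{and}\qquad\lambda=\Omega(|B|/m).
\end{equation}
If the wrong pairs of a transversal form a nonempty star, it is not a copy because $H$ is brittle. If they form a triangle, it has the wrong number of edges. Let $\nu\ge b/(16m^2)$ be the expected number of wrong pairs in a transversal. Some wrong pair occurs with probability at least $\nu/k^2$. One of any two disjoint pairs avoids $z$, so by (iii) two disjoint wrong pairs occur with probability $O(k^{-4}\nu)$. This proves the first bound.

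For the second, condition on the transversal containing a given $x\in B$, an event of probability at least $1/(4m)$. It then has a wrong pair at $x$ with probability at least $1-e^{-1/2}$. It has another bad vertex, or a wrong pair avoiding $x$, with probability $o(1)$. Summing over $x\in B$ proves the second bound.

\emph{Copies that are gained.} By~\eqref{eq:upper} and (i),
\begin{equation}\label{eq:inside}
\sum_iI(G[V_i])\le2k(4e/k)^kI(G).
\end{equation}
We divide the copies that are neither transversals nor inside a part into three kinds.

The first kind contains two vertices $x,y$ of the same part, neither of them bad. Then $\mu(N(x)\sd N(y))\le8$. Such a copy also contains a wrong pair. Let $F$ be the union of this pair and $\{x,y\}$. The copy has at least $D-2$ vertices in $(N(x)\sd N(y))\sm F$. For $2\le j\le4$, there are $O(b(km)^{j-2})$ choices of the two pairs with $|F|=j$. By~\eqref{eq:upper} and~\eqref{eq:loss}, the number of these copies is at most
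\[
O\left(\frac{bk^2}{m^2}\right)\left(\frac{8e}{D-2}\right)^{D-2}I(G)=o(\lambda)I(G).
\]

The second kind contains a bad vertex $x$ together with another bad vertex or a wrong pair avoiding $x$. By~\eqref{eq:mgf} with $A=\emptyset$, the bound $|B|-1\le 2k^{-5}m$, and (iii), there are $o(|B|/m)I(G)=o(\lambda)I(G)$ of these.

Each remaining copy has exactly one bad vertex $x$, say $x\in V_j$. Its other vertices span no wrong pair and occupy all parts except one part $V_i$, where $i\ne j$. In particular $|V_j|>1$. As $H$ is brittle, $x$ is joined to the other vertices exactly as $i$ is joined to the rest of $H$. So for each $x$ there are at most $(4\Pi/m)\sum_{i\ne j}\Pr[J_i(x)=\emptyset]$ such copies. Now $|J_i(x)|$ is a sum of independent indicators, so
\[
\Pr[|J_i(x)|=1]\ge\Pr[J_i(x)=\emptyset]\cdot\Ex|J_i(x)|.
\]
The events $|J_i(x)|=1$ are disjoint by~\eqref{eq:J}. By (ii), $\sum_{i\neq j}\Pr[J_i(x)=\emptyset]\le3/D$. Thus there are $o(\lambda)\Pi$ copies of the third kind.

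\emph{Conclusion.} We have shown that
\[
I(G)\le(1-\lambda)\Pi+\sum_iI(G[V_i])+o(\lambda)\bigl(I(G)+\Pi\bigr).
\]
With~\eqref{eq:inside} this gives $I(G)\le2\Pi$. The last term is therefore at most $\lambda\Pi/2$, and~\eqref{eq:local} follows from~\eqref{eq:loss}. Finally, \eqref{eq:local} and~\eqref{eq:inside} give
\[
1-2k^{-18}\le\left(1-\frac b{k^3m^2}\right)\prod_i\varphi(|V_i|),
\]
so the partition is good by~\eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $n\ge k$ and $m:=\lfloor n/k\rfloor$. Apply Lemma~\ref{lem:sym} to any graph of value at least $(1-2k^{-19})M$. All the graphs $G_j$ have value at least $(1-k^{-18})M$. The last one is the blow-up of a template, hence of $H$. Thus $\val(G_T)\le1$, and the natural partition of $G_T$ is good by~\eqref{eq:phi}. Starting from a graph of value $M$, we learn that $(1-2k^{-19})M\le1$.

Now let $G$ maximize $I(G)$ among $n$-vertex graphs. A blow-up of $H$ with parts of sizes $m$ and $m+1$ has value $1$, so $\val(G)\ge1\ge(1-2k^{-19})M$. Apply Lemma~\ref{lem:local} to $G_T,G_{T-1},\dots,G_0$ in turn. We obtain a good partition of $G$ satisfying~\eqref{eq:local}. Correcting all wrong pairs gives a graph with $\prod_i|V_i|+\sum_iI(G[V_i])$ copies. Hence $b=0$, and each $G[V_i]$ has the most copies for its order.

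It remains to balance the parts. Let $I^*(s)$ be the maximum of $I$ over $s$-vertex graphs, and suppose that two parts have sizes $s$ and $t$ with $s\ge t+2$. Deleting a vertex in the fewest copies gives $I^*(s)-I^*(s-1)\le kI^*(s)/s$. Cloning a vertex in the most copies gives $I^*(t+1)-I^*(t)\ge kI^*(t)/t$. Write $I^*(s)=\rho\binom sk$ with $0\le\rho\le1$. Averaging gives $I^*(t)\ge\rho\binom tk$. So changing the two sizes to $s-1$ and $t+1$ loses at most
\[
\binom{s-1}{k-1}-\binom{t-1}{k-1}\le(s-t)\frac{(3m)^{k-2}}{(k-2)!}
\]
copies inside parts. It gains at least $(s-t-1)(m/2)^{k-2}$ transversals, which is more. Hence the partition is balanced, and induction on $n$ shows that $H$ is a fractalizer.

In particular $I^*(kn)=n^k+kI^*(n)$. So $I^*(n)=(n^k-n)/(k^k-k)$ when $n$ is a power of $k$, and $i(H)=k!/(k^k-k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pseudo}}\label{sec:pseudo}

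Let $(G,w)$ be a template. Let $\cA$ be the family of all sets $N(x)$, $N(x)\cap N(y)$ and $N(x)\sd N(y)$ with $x,y\in V$. Call a copy $C$ \emph{typical} if
\begin{equation}\label{eq:typical}
|C\cap A|\le6\mu(A)+L^2\quad\text{and}\quad\mu(A)\le3|C\cap A|+L^2\qquad\text{for all }A\in\cA.
\end{equation}
We will add further sets to $\cA$, always keeping $|\cA|=k^{O(1)}$. By~\eqref{eq:upper} and~\eqref{eq:lower}, $\bC$ is typical with probability $1-o(\eta)$. Therefore \emph{every two vertices lie in a common typical copy}.

\begin{lem}\label{lem:reference}
Let $H$ be $D$-separated with $D\ge L^3$, and put $\tau:=kL^2/D$. Let $C_0$ be a most likely copy among those typical for the initial family $\cA$. Then $\mu(V\sm C_0)=O(\tau)$, and $O(\tau)$ vertices of $C_0$ have mass below $1/10$.
\end{lem}

\begin{proof}
Let $x\neq y$. A typical copy containing both has at least $D$ vertices in $N(x)\sd N(y)$. By~\eqref{eq:typical}, every typical copy $C$ has $\Omega(D)$ vertices there. Lemma~\ref{lem:hit} gives $S\subseteq C$ of size $O(kL/D)$ in which all vertices of $G$ have distinct neighborhoods. Label $S$ by vertices of $H$, using an isomorphism between $G[C]$ and $H$. The labeled set prescribes the neighborhood in $S$ of every vertex of $C$, so it determines $C$. Thus there are $e^{O(\tau)}$ typical copies, and $\Pr[\bC=C_0]\ge e^{-O(\tau)}$. Now use~\eqref{eq:atom} and~\eqref{eq:phi}.
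\end{proof}

We fix this $C_0$ and add $V\sm C_0$ to $\cA$. Every typical copy $C$ then has $|C\sm C_0|=O(\tau)$. When $\tau$ is small, the next lemma shows that there is only one typical copy.

\begin{lem}\label{lem:identity}
In the setting of Lemma~\ref{lem:reference}, let $H$ be $d$-regular and suppose that $|V|>k$. Let $Q$ be a polynomial of degree at most $1$, or at most $2$ if $H$ is strongly regular. Then there is $d'=d-O(\tau)$ such that $Q(d')$ is a sum of $O(\tau)$ terms $\pm Q(\kappa)$, where each $\kappa$ is within $O(\tau)$ of a codegree of $H$.
\end{lem}

\begin{proof}
Since $|V|>k$, there are distinct typical copies $C,C'$. Put $W:=C\cap C'$, fix $x\in C'\sm C$, and let $\kappa(y):=|N(x)\cap N(y)\cap W|$. Then $\kappa(x)=d-O(\tau)$. For $y\ne x$, a typical copy containing $x$ and $y$ differs from $W$ in $O(\tau)$ vertices, so $\kappa(y)$ is within $O(\tau)$ of a codegree of $H$. We have
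\[
\sum_{y\in C}\kappa(y)^j=\sum_{z_1,\dots,z_j\in N(x)\cap W}|C\cap N(z_1)\cap\dots\cap N(z_j)|.
\]
For $j\le\deg Q$, the right side is unchanged when $C$ is replaced by $C'$. Hence $\sum_{y\in C\sm C'}Q(\kappa(y))=\sum_{y\in C'\sm C}Q(\kappa(y))$. Solve for the term $y=x$.
\end{proof}

For sparse $H$ the error $\tau$ may be far larger than $d$. We then show instead that a copy has a description much shorter than its distance from $C_0$.

\begin{lem}\label{lem:encode}
Let $H$ be $d$-regular with $d\ge L^{15}/2$ and all codegrees at most $2d/L^{10}$. For every $t>0$, at most $e^{t/L}$ typical copies $C$ satisfy $|C\sm C_0|\le t$.
\end{lem}

\begin{proof}
Any two vertices lie in a common typical copy. By~\eqref{eq:typical} there is therefore an absolute constant $\gamma>0$ such that the following holds in $C_0$ and in each typical copy: every vertex of $G$ has between $2\gamma d$ and $O(d)$ neighbors there, and any two vertices of $G$ have $O(d/L^{10})$ common neighbors there.

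Let $C$ be as in the statement. Put $U:=C\sd C_0$ and $\xi:=1_C-1_{C_0}$, so that $|U|\le2t$. We record $O(t/L^3)$ items, each with $k^{O(1)}$ possible values, from which $C$ can be recovered. This bounds the number of copies by $e^{O(t/L^2)}\le e^{t/L}$.

By Lemma~\ref{lem:hit}, there is $U_1\subseteq U$ of size $O(t/L^4)$ containing a neighbor of every vertex that has at least $L^5$ neighbors in $U$. Record $U_1$. It determines the set $Y$ of vertices of $C_0$ with no neighbor in $U_1$. Every vertex of $Y$ has fewer than $L^5$ neighbors in $U$, and
\[
|C\sm Y|\le t+O(d)|U_1|=O(dt/L^4).
\]

\emph{Vertices $x$ with fewer than $\gamma d$ neighbors in $Y$.} Such an $x$ has at least $\gamma d$ neighbors in $C\sm Y$. For each $y\ne x$, at least $\gamma d/2$ of them lie outside $N(y)$. By Lemma~\ref{lem:hit}, some $S\subseteq C\sm Y$ of size $O(t/L^3)$ meets $N(x)\sm N(y)$ for all these $x$ and $y$. Record $S$ with its labels under an isomorphism from $G[C]$ to $H$. No other vertex of $G$ has the same neighborhood in $S$ as $x$. Hence $x\in C$ if and only if some vertex of $H$ is joined to the labels exactly as $x$ is joined to $S$.

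\emph{Vertices $x$ with at least $\gamma d$ neighbors in $Y$.} Put
\[
\kappa(x,y):=|N(x)\cap N(y)\cap Y|,\qquad f(z):=\sum_{y\in N(z)}\xi(y).
\]
We have $|f|<L^5$ on $Y$. Since $H$ is regular, $f$ vanishes on $C\cap C_0$, and hence on $Y\sm U$. Double counting gives $\sum_y\xi(y)\kappa(x,y)=\sum_{z\in N(x)\cap Y}f(z)$, which we rewrite as
\begin{equation}\label{eq:decode}
\xi(x)\kappa(x,x)=\sum_{y\in U\sm\{x\}}g_x(y),\qquad g_x(y):=1_{N(x)\cap Y}(y)f(y)-\xi(y)\kappa(x,y).
\end{equation}
In this sum $|g_x(y)|\le L^5+O(d/L^{10})=O(d/L^{10})$, and
\[
\sum_y|g_x(y)|\le2L^5|N(x)\cap Y|=O(L^5d).
\]
Let $U_2$ contain each vertex of $U$ independently with probability $L^{-3}$. Then $L^3\sum_{y\in U_2\sm\{x\}}g_x(y)$ has mean $\xi(x)\kappa(x,x)$, variance $O(d^2/L^2)$, and independent summands of size $O(d/L^7)$. By Bernstein's inequality it is within $\gamma d/3$ of its mean with probability $1-e^{-\Omega(L^2)}$. So some $U_2$ of size at most $4t/L^3$ achieves this for all these $x$. Record $U_2$ and the values of $\xi$ and $f$ on it. As $\kappa(x,x)\ge\gamma d$, they determine the integer $\xi(x)$.
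\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Some codegree is positive, so~\eqref{eq:codeg} forces $d\ge L^{15}/2$. All codegrees are at most $(1/2+o(1))d$, so $H$ is $0.9d$-separated. Being regular, it is brittle.

Suppose that $U$ is a module with $2\le|U|<k$. Separation gives $|U|\ge0.9d$. By connectivity some outside vertex is adjacent to all of $U$, so $|U|\le d$. By the codegree bound there is only one such vertex. Thus every vertex of $U$ has $d-1$ neighbors in $U$, and $U$ is a clique of size $d$. This contradicts the codegree bound, so $H$ is prime.

By Theorem~\ref{thm:criterion}, it remains to show that a template has $k$ vertices. We take $D=0.9d$.

If $d\ge k/L^{10}$, then $\tau=O(L^{12})$. If $|V|>k$, then Lemma~\ref{lem:identity} with $Q(\kappa)=\kappa-d^2/k$ gives
\[
d/2-O(\tau)\le O(\tau)\bigl(d/L^{15}+\tau\bigr)=o(d),
\]
a contradiction.

If $d<k/L^{10}$, then Lemma~\ref{lem:encode} applies. Put $r:=\mu(V\sm C_0)$ and $t:=6r+3$. By~\eqref{eq:upper}, with probability at least $1/2$ the copy $\bC$ is typical and $|\bC\sm C_0|\le t$. No typical copy is more likely than $C_0$, so~\eqref{eq:atom} gives $1/2\le e^{t/L}2^{1-r}$. Hence $r=O(1)$. Now~\eqref{eq:upper} shows that $|\bC\sm C_0|\le L/2$ with probability $1-o(\eta)$. Since $e^{1/2}<2$, at most one typical copy has this property. A single copy therefore has probability greater than $1-\eta$, and it must contain every vertex.
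\end{proof}

\section{Proof of Theorem~\ref{thm:srg}}

By complementation we may assume that $H$ has degree $d\le(k-1)/2$. Let $\alpha$ and $\beta$ be the codegrees of adjacent and of non-adjacent pairs. As $H$ has diameter two, $d^2\ge k-1$. We first check separation, by an argument going back to Babai~\cite{Bab}, and primeness.

\begin{lem}\label{lem:srgbasic}
We have $\alpha,\beta\le2d/3$. The graph $H$ is $(d/2)$-separated and prime.
\end{lem}

\begin{proof}
The distance $|N(u)\sd N(v)|$ is $2(d-\alpha)$ for adjacent pairs and $2(d-\beta)$ for non-adjacent pairs. Both $H$ and its complement contain an induced path with two edges, so by the triangle inequality these values are within a factor $2$ of each other. The identity $\beta(k-d-1)=d(d-\alpha-1)$ gives $\alpha+\beta<d$. Hence $d-\alpha,d-\beta\ge d/3$, and separation follows.

Let $U$ be a module with $2\le|U|<k$, and let $A\ne\emptyset$ be the set of outside vertices adjacent to $U$. If $U$ contains a non-adjacent pair, then $\beta\ge|A|$. A vertex outside $U\cup A$ has $\beta$ common neighbors with a vertex of $U$, all in $A$, so it is adjacent to all of $A$. Then the complement of $H$ is disconnected. So $U$ is a clique. The same argument in the complement shows that $U$ is independent, a contradiction.
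\end{proof}

Let $d>\sigma>-s$ be the eigenvalues of $H$, so that $\sigma-s=\alpha-\beta$ and $\sigma s=d-\beta$. As in Spielman's work on isomorphism testing~\cite{Spi}, we isolate the geometric case by Neumaier's claw bound, which incorporates theorems of Bruck and Bose. A weak form suffices.

\begin{thm}[Neumaier~\cite{Neu}]\label{thm:neu}
If a primitive strongly regular graph satisfies $\sigma>s^2(\beta+1)$, then $s\ge2$ is an integer, and the graph is the collinearity graph of a net with $s$ parallel classes or the block graph of a Steiner $2$-design with blocks of size $s$.
\end{thm}

In both cases $H$ has a family of cliques, called \emph{lines}, of a common size $\ell\ge\sqrt k$. Each vertex is on $s$ lines and each edge is in exactly one, so $d=s(\ell-1)$. A vertex off a line has at most $s$ neighbors on it. Consequently $\beta\le s^2$, and every clique with more than $s^2$ vertices lies in a line. In the Steiner case any two lines meet. In a net the lines form $s$ parallel classes of size $\ell$, and two lines meet exactly when their classes differ.

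\begin{lem}\label{lem:geometric}
If $H$ is of one of these two types and $s=L^{O(1)}$, then every template has $k$ vertices.
\end{lem}

\begin{proof}
We use the notation of Section~\ref{sec:pseudo}, with $D=d/2$ and $\tau=O(\ell L^2)$. Two non-adjacent vertices $x,y$ of $G$ lie in a typical copy. Hence $N(x)\cap N(y)$ has mass $L^{O(1)}$ and meets every typical copy in $L^{O(1)}$ vertices.

Suppose that $K$ is a maximal clique of $G$ of mass $\Omega(\ell)$, and that $K$ has been added to $\cA$. We claim that $K\cap C$ is a line of $C$ for every typical $C$. It is a clique of size $\Omega(\ell)$, so it lies in a line. A vertex $x\notin K$ has a non-neighbor $y\in K$, so it has only $L^{O(1)}$ neighbors in $K\cap C$ and is not on this line. The same bound shows that distinct cliques of this kind cut out distinct lines.

Next we show that every line $\Lambda$ of $C_0$ lies in a maximal clique $K_\Lambda$ of mass $\Omega(\ell)$. Necessarily $K_\Lambda\cap C_0=\Lambda$. We add each $K_\Lambda$ to $\cA$ once it is chosen. Existence is clear if $\mu(\Lambda)\ge\ell/20$. Call the other lines \emph{light}. Each has at least $\ell/2$ vertices of mass below $1/10$, so any $j\le\ell/2$ light lines cover at least $j\ell/4$ such vertices. By Lemma~\ref{lem:reference} there are $O(L^2)$ light lines.

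Let $\Lambda$ be light, and choose $x\in\Lambda$ on no other light line. Let $K_1,\dots,K_{s-1}$ be the cliques of the other lines through $x$, and put $A:=N(x)\sm\bigcup_iK_i$. Add $A$ and all sets $A\sm N(y)$ to $\cA$. In a typical copy $C$ containing $x$, the set $(C\cap A)\cup\{x\}$ is the remaining line through $x$. Thus $\mu(A)=\Omega(\ell)$. Taking $C$ to contain a given $y\in A$ as well, we get $\mu(A\sm N(y))\le3+L^2$. So any two vertices of $A$ have a common neighborhood of mass $\Omega(\ell)$, and are adjacent. Hence $A\cup\{x\}$ is a clique containing $\Lambda$, and we extend it to $K_\Lambda$.

The cliques $K_\Lambda$ cut out distinct lines in each typical copy, and so by counting they cut out all its lines. We use them to identify the lines of all typical copies with those of $C_0$. Two of these cliques share at most one vertex of $G$, because two shared vertices would lie in a typical copy.

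We claim that the same pairs of lines meet in all typical copies. Only nets need an argument. For each line $\Lambda$ and each parallel class $\cP$ of $C_0$, add to $\cA$ the set
\[
A(\Lambda,\cP):=K_\Lambda\cap\bigcup_{\Lambda'\in\cP\sm\{\Lambda\}}K_{\Lambda'}.
\]
Let $C$ be typical. Two lines of $\cP$ can meet in $C$ only at a vertex of $C\sm C_0$, so at most $O(s^2\tau)=o(\ell^2)$ pairs do. Hence some parallel class $\cP_C$ of $C$ shares $\ell-o(\ell)$ lines with $\cP$, and $\cP\mapsto\cP_C$ is a bijection. Now $|C\cap A(\Lambda,\cP)|$ is $o(\ell)$ if $\Lambda\in\cP_C$, and $\ell-o(\ell)$ otherwise. By~\eqref{eq:typical}, which case occurs does not depend on $C$. All typical copies thus have the same parallel classes, proving the claim.

Finally, any $x\in V$ lies on two lines of some typical copy. These lines meet in every typical copy, and can only meet at $x$. So every typical copy contains all of $V$.
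\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srg}]
By Lemma~\ref{lem:srgbasic} and Theorem~\ref{thm:criterion}, it suffices to show that templates have $k$ vertices.

If $d\ge k^{0.7}$, then $\tau=O(k^{0.3}L^2)$ and $\tau^2=o(d)$. For a larger template, Lemma~\ref{lem:identity} with $Q(\kappa)=(\kappa-\alpha)(\kappa-\beta)$ would give $(d/3-O(\tau))^2=O(\tau^2d)$, which is false.

Let $d<k^{0.7}$. Then $\beta$ and $d^2/k$ are both at most $2dk^{-0.3}$. If $\alpha\le d/L^{15}$, then Theorem~\ref{thm:pseudo} applies directly. Otherwise $\sigma\ge\alpha-\beta\ge d/(2L^{15})$ and $s\le d/\sigma\le2L^{15}$. Hence $\sigma>s^2(\beta+1)$, and Theorem~\ref{thm:neu} and Lemma~\ref{lem:geometric} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}

In case {\bf (b)}, with probability $1-o(1)$ the graph $H$ has two isolated vertices. Its blow-up with parts of size $h$ then has at least $h^{k-2}\binom{2h}2$ copies, which gives the claim.

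For {\bf (a)}, put $d:=pk\ge L$. Constants may now depend on $\epsilon$.

\begin{lem}\label{lem:gnp}
There is $c>0$ such that, with probability $1-o(1)$:
\begin{itemize}
\item[(R1)] $H$ is prime and $cd$-separated, and all degrees lie in $[cd,4d]$;
\item[(R2)] all codegrees are at most $6d^2/k+d/\sqrt L$;
\item[(R3)] every set $B$ of $o(k)$ vertices spans $o(d|B|)$ edges;
\item[(R4)] every isomorphism between induced subgraphs on $k-o(k)$ vertices moves $o(k)$ vertices.
\end{itemize}
\end{lem}

Here (R3) means that for every $\delta>0$ there is $\delta'>0$ such that, with probability $1-o(1)$, every set $B$ of size at most $\delta'k$ spans at most $\delta d|B|$ edges. Property (R4) is read in the same way.

\begin{proof}
A degree is binomial with mean at least $(1+\epsilon/2)L$. The number of vertices separating a pair is binomial with mean $2p(1-p)(k-2)\ge(2+\epsilon)L$. Both means are $\Theta(d)$, so Chernoff's inequality and a union bound give the degree and separation bounds for small $c$. The bound $\Pr[X\ge s]\le(e\Ex X/s)^s$ for binomial $X$ gives (R2). A set of size $j\ge2$ is a module with probability
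\[
\bigl(p^j+(1-p)^j\bigr)^{k-j}\le e^{-p(1-p)j(k-j)}.
\]
As $p(1-p)\ge(1+\epsilon/2)L/k$, the sum over all sets with $2\le j<k$ is $o(1)$, as in the usual proof of connectivity. Property (R3) holds with $\delta'=\delta/10$, since
\[
\sum_{1\le j\le\delta k/10}\left[\frac{ek}{j}\left(\frac{ej}{2\delta k}\right)^{\delta d}\right]^j=o(1).
\]

For (R4), there are at most $(k+1)^k$ partial injections $\pi$ of $V(H)$. Consider one that moves at least $\delta k$ vertices and whose domain misses at most $\delta'k$ vertices, where $\delta'=c\delta/16$. A \emph{link} is a couple $(f,\pi(f))$, where $f$ is a pair in the domain with $\pi(f)\ne f$. Among any $j$ links there are at least $j/3$ no two of which involve the same pair. Such links are independent.

If $d\ge L^2$, take $\Omega(\delta k^2)$ independent links. The two pairs of a link have the same adjacency with probability at most $1-p$. So $\pi$ is an isomorphism with probability $e^{-\Omega(\delta kd)}$, and the union bound applies.

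If $d<L^2$, the probability that $\pi$ has $2k$ independent links consisting of two edges each is at most $\binom{k^2}{2k}p^{4k}=k^{-(2-o(1))k}$. So with probability $1-o(1)$ no $\pi$ maps $6k$ edges to other edges. By (R1), an isomorphism $\pi$ as above would do this to at least $\delta k\cdot cd/2-4d\delta'k-k>6k$ edges.
\end{proof}

By a diagonal argument, it suffices to treat a sequence of graphs $H$ satisfying (R1)--(R4).

These graphs are brittle. Indeed, suppose that changing the neighborhood of $v$ gives a graph with an isomorphism $\pi$ onto $H$. Then $\pi$ is not the identity. Let $B$ consist of $v$ and the vertices moved by $\pi$. By (R4), $|B|=o(k)$. For $u\in B\sm\{v\}$, the distinct vertices $u,\pi(u)\in B$ have the same neighbors outside $B$, so their degrees in $B$ sum to at least $cd$. Thus $B$ spans at least $cd|B|/8$ edges, contrary to (R3).

By Theorem~\ref{thm:criterion}, it remains to show that a template $(G,w)$ has $k$ vertices. For each copy $C$ fix an isomorphism $X_C:H\to G[C]$. Lemma~\ref{lem:reference} is too weak when $d$ is near $L$, and we replace it with the following.

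\begin{lem}\label{lem:sparseref}
There is a copy $C_0$ with $\mu(V\sm C_0)=o(k)$ in which every vertex of $G$ has $O(d)$ neighbors.
\end{lem}

\begin{proof}
Let $x\ne y$. With probability at least $\eta$, the copy $\bC$ contains both. It then has at most $4d$ vertices in $N(x)$ and at least $cd$ in $N(x)\sd N(y)$. Since $d\ge L$, \eqref{eq:lower} and~\eqref{eq:upper} give
\begin{equation}\label{eq:masses}
\mu(N(x))=O(d),\qquad\mu(N(x)\sd N(y))=\Omega(d).
\end{equation}
By~\eqref{eq:upper}, with probability $1-o(1)$ every vertex has $O(d)$ neighbors in $\bC$. It remains to show that $\mu(V\sm\bC)=o(k)$ with probability $1-o(1)$.

Write $X=X_{\bC}$. Let $S$ contain each vertex of $H$ independently with probability $\rho:=d^{-1/2}$. For $v\notin S$ with a neighbor in $S$, let $W_v$ be the set of vertices of $G$ having the same neighbors in $X(S)$ as $X(v)$. Put $Z:=\sum_v\mu(W_v\sm\{X(v)\})$. If $y\in W_v$ and $x=X(v)$, then $x$ and $y$ have a common neighbor $z\in\bC$, and $X(S)$ avoids $N(x)\sd N(y)$. By~\eqref{eq:mgf} and~\eqref{eq:masses},
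\begin{align*}
\Ex Z&\le\sum_z\sum_{\substack{x,y\in N(z)\\ x\neq y}}\mu(y)\,\Ex\left[1_{x,z\in\bC}\,(1-\rho)^{|\bC\cap(N(x)\sd N(y))\sm\{x\}|}\right]\\
&=O(kd^2)\,e^{-\Omega(\sqrt d)}=o(k).
\end{align*}
The set $S$ together with the vertices having no neighbor in $S$ is a dominating set of expected size $O(\rho k)$. In a connected graph, a dominating set extends to a connected set at most three times as large. We may therefore fix $S$, and a connected set $S'$ of size $O(\rho k)$ containing this dominating set, so that still $\Ex Z=o(k)$.

Sum over all embeddings $Y$ of $H[S']$ in $G$. Following a spanning tree of $H[S']$ gives
\[
\sum_Y\prod_{u\in S'}e\mu(Y(u))\le O(k)\cdot O(d)^{|S'|}=e^{o(k)}.
\]
The sets $W_v$ with $v\notin S'$ depend only on $Y=X|_{S'}$. Since $m\le ea$ and $\varphi\le1$, the copies with a given $Y$ contribute to~\eqref{eq:poly} at most
\[
\prod_{u\in S'}w(Y(u))\prod_{v\notin S'}w(W_v)\le a^k\,\theta^{\sum_{v\notin S'}w(W_v)}\prod_{u\in S'}e\mu(Y(u)).
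\]
By near-extremality, for each fixed $\delta>0$,
\[
\Pr\Big[\sum_{v\notin S'}\mu(W_v)\le\mu(V)-\delta k\Big]\le e^{o(k)}2^{-\delta k}=o(1).
\]
As $\sum_{v\notin S'}\mu(W_v)\le\mu(\bC)+Z$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}~{\bf (a)}]
Identify $H$ with $G[C_0]$ and put $R:=V\sm C_0$. Call a copy $C$ \emph{standard} if $|C\cap R|\le6\mu(R)+\sqrt k$. By~\eqref{eq:upper}, $\bC$ is standard with probability $1-o(\eta)$, so every two vertices lie in a standard copy. By (R4), for standard $C$ the set
\[
B(C):=\{v\in C_0:X_C(v)\ne v\}
\]
has size $o(k)$. It suffices to show that all these sets are empty, since then $V=C_0$. Note that $v$ and $X_C(v)$ have the same neighbors in $C_0\sm B(C)$. Passing to a subsequence, we may assume that $d=\Omega(k)$ or $d=o(k)$.

Suppose that $d=\Omega(k)$ and $v\in B(C)$. A standard copy containing $v$ and $X_C(v)$ has only $o(k)$ vertices outside $C_0\sm B(C)$. This contradicts $cd$-separation.

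Now let $d=o(k)$, so that all codegrees of $H$ are $o(d)$. Put $\delta:=c/10$. Call $u\in C_0$ a \emph{role} of $x\in R$ if $u$ and $x$ have at least $cd/2$ common neighbors in $C_0$. Any $j$ roles of $x$ account for at least $jcd/2-j^2o(d)$ of its $O(d)$ neighbors in $C_0$. So $x$ has $O(1)$ roles. For $v\in C_0$, let $R_v$ be the set of $x\in R$ with a role adjacent to $v$. Then
\[
\sum_v\mu(R_v)=O(d)\mu(R)=o(dk).
\]
Hence $\mu(R_v)=o(d)$ uniformly for $v$ outside a set $B_0$ of size $o(k)$. By~\eqref{eq:upper}, with probability $1-o(\eta)$ we have $|\bC\cap R_v|\le\delta d$ for all $v\notin B_0$. We add this requirement to the definition of a standard copy.

Starting from $B_0$, repeatedly add a vertex of $H$ with at least $\delta d$ neighbors in the current set, and let $B^*$ be the final set. By (R3), $|B^*|\le2|B_0|=o(k)$. Call $v\in C_0$ \emph{safe} if it has at most $3\delta d$ neighbors in $B(C)$ for every standard $C$.

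\emph{Every vertex of $C_0\sm B^*$ is safe.} Fix a standard $C$, and let $E$ be the set of $v\in C_0\sm B^*$ with more than $3\delta d$ neighbors in $B(C)$. Then $|E|=O(|B(C)|)=o(k)$. Let $v\in E$, and consider its neighbors $u\in B(C)$. Fewer than $\delta d$ of them lie in $B^*$. If $u\notin B^*\cup E$, then $u$ and $X_C(u)$ have at least $cd/2$ common neighbors in $C_0$. The codegree bound forces $X_C(u)\in R$, so $u$ is a role of $X_C(u)$ and $X_C(u)\in C\cap R_v$. There are at most $\delta d$ such $u$. Thus every $v\in E$ has more than $\delta d$ neighbors in $E$, and (R3) gives $E=\emptyset$.

\emph{A safe vertex lies in no $B(C)$ with $C$ standard.} Suppose that $v$ is safe and $x:=X_C(v)\ne v$. Take a standard copy $C'$ containing $v$ and $x$. The neighbors of $v$ in $C_0\sm(B(C)\cup B(C'))$ lie in $C'$ and are adjacent to $x$. There are at least $(c-6\delta)d$ of them, contrary to the codegree bound in $C'$.

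The union $B$ of the sets $B(C)$ over all standard $C$ is therefore contained in $B^*$, and has size $o(k)$. If $B$ were nonempty, then by (R3) it would contain a vertex with at most $\delta d$ neighbors in $B$. That vertex would be safe, a contradiction. So $B=\emptyset$.
\end{proof}

\section{Concluding remarks}

We have not optimized the exponent $15$ in Theorem~\ref{thm:pseudo}. We end with two comments on the scope of that theorem.

\subsection{The hypotheses}
Exact regularity matters. Deleting one vertex from a large Paley graph leaves a graph $H$ whose degrees differ by at most one. Blow-ups of the Paley graph give $i(H)\ge(k+1)\,k!/(k+1)^k$, which exceeds~\eqref{eq:PG} by a factor of order $k$. This is the phenomenon studied in~\cite{FSW}.

Nor can~\eqref{eq:codeg} be weakened to an upper bound on codegrees, even for vertex-transitive graphs. Let $q\equiv1\pmod 4$ be a prime power and let $\chi$ be the quadratic character of $\mathbb F_q$. Define $H$ on $\mathbb F_q\times\{\pm1\}$ by joining $(x,s)$ to $(y,t)$ when $st\chi(x-y)=1$. All codegrees are within $1$ of $d^2/k$, except that $(x,1)$ and $(x,-1)$ have no common neighbor. The graph $H$ arises from the Taylor double cover of the Paley two-graph by deleting any of its $q+1$ antipodal pairs. Hence $i(H)\ge(q+1)\,k!/(k+2)^k$, which again exceeds~\eqref{eq:PG} by a factor of order $k$.

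\subsection{Bounded degree}
Our arguments take union bounds over a template, and so they need degrees at least of order $\log k$. They do not answer the following.

\begin{question}
Does every connected regular graph $H$ on $k$ vertices, of degree at least two and girth at least five, satisfy $i(H)=k!/(k^k-k)$?
\end{question}

Theorem~\ref{thm:pseudo} gives a positive answer when $k$ is large and the degree is at least $2\log^{15}k$. The case of degree two is the conjecture of Pippenger and Golumbic on cycles; see~\cite{PG,BHLP,KNV}.

\end{document}
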